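\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\subsec}[2]{\bigskip\noindent{\large\bf #1}~{\sl #2}\par\nobreak\smallskip\noindent}
\newcommand{\pf}{\noindent{\it Proof.}\quad}
\newcommand{\QED}{\hfill{\it Q.E.D.}\par\medskip}

\title{\large\bf A Direct Proof of the Integral Representation\\
of the Macdonald Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Awata--Odake--Shiraishi integral formula for the Macdonald symmetric
functions is derived from one residue computation and Gram--Schmidt
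orthogonalization, with no prior fact about these functions assumed.
Their existence, both of their norms and the constant in the formula
come out of the same computation.
\end{abstract}

\section{Introduction}

The excited states of the Calogero--Sutherland model \cite{Su} are
products of the ground state with Jack polynomials. Free field
constructions of these states led to multiple integrals for the Jack
functions \cite{MY,AMOS}. In the relativistic version of the model
\cite{Ru}, the Hamiltonian becomes the difference operator
\[
 D_1=\sum_{i=1}^n\Bigl(\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\Bigr)T_{q,x_i},
 \qquad T_{q,x_i}:x_i\mapsto qx_i,
\]
and the Jack functions become the Macdonald functions $P_\la(x;q,t)$
\cite{Mac}. Awata, Odake and Shiraishi extended the integral formula to
this setting \cite[Theorem 3.2]{AOS}. They assemble the diagram of $\la$
from rectangles, applying in turn a multiplication operator $\cG$ and an
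integral transform $\cN$.

Their derivation is brief because it quotes a substantial fact: the
$P_\la$ are orthogonal for two different scalar products, one defined by
power sums and the other by an integral over a torus. In
\cite[Ch.~VI, \S\S3, 4, 9]{Mac} this rests on five properties of $D_1$.
It is triangular on monomials. After renormalization it is compatible
with a change in the number of variables. It satisfies a kernel identity,
which makes it self-adjoint for the first product. It is self-adjoint for
the second product. Finally, its eigenvalues are generically distinct.
The later treatment of $\cN$ as a Baxter operator \cite{GLO} also takes
the two orthogonality relations as input.

Here we dispense with $D_1$ and with all five properties. The transform
$\cN$ is the operator that converts one scalar product into the other,
so it is self-adjoint by its definition. It remains only to show that
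$\cN$ is triangular, and this can be read off from its residues at
$t=q^k$. Linear algebra does the rest, with no need to compute or to
separate eigenvalues. The formula is obtained in the generality of
\cite{AOS}: for every partition, for infinitely many variables, for all
$0<q,t<1$, and with the same constant.

Several ingredients have earlier sources. The closest work is that of
Cai \cite{Cai}, who generalized an orthogonality relation conjectured by
Kadell \cite{Ka} and first proved in \cite{KLW}; see \cite{HJZ} for recent
developments. For $t=q^k$, Cai's theorem on $q$-Dyson coefficients
(\S4 of the arXiv version) contains, after symmetrization, the
triangularity in Lemma \ref{tri}, and it also evaluates the diagonal
coefficients when $\ell(\la)$ is the number of integration variables.
He proves it from a splitting formula, and applies it to almost
rectangular shapes, quoting the existence and the norms of the Macdonald
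functions. We do not use his theorem. Taking the residues in all
variables at once gives a shorter proof of the case we need, with no
splitting formula and no induction. This step is a form of the
interpolation method for constant terms \cite{KP,KN,KLW}, and operators
resembling the resulting sum appear in \cite{NS}. The principle that a
triangular self-adjoint operator is diagonalized by orthogonal
polynomials is the one Macdonald applies to $D_1$; Rains \cite{Ra} uses
integral operators in a similar role in type $BC$. Our contribution is
the short proof of triangularity, together with the observation that
triangularity alone implies the whole integral formula.

Section 2 fixes the definitions. Section 3 contains the complete proof
of the formula. Section 4, which that proof does not need, evaluates the
constant and the norms. Section 5 collects some closing remarks.

\section{Definitions of the Scalar Products and of $P_\la$}

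Throughout, $q$ and $t$ are real numbers with $0<q,t<1$, and
$(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ for $0\le k\le\infty$.

\subsec{2.1}{Notation and the scalar product $\ip{\;}{\;}$}
Let $\Lambda$ be the ring of symmetric functions over $\mathbb R$, with
its monomial basis $m_\la$ and its power sum basis $p_\la$. Let
$\Lambda_r$ be the ring of symmetric polynomials in $r$ variables. We
restrict from $\Lambda$ to $\Lambda_r$ by setting the other variables to
zero. This kills $m_\la$ when the length $\ell(\la)$ exceeds $r$, and the
remaining $m_\la$ form a basis of $\Lambda_r$. For partitions, and more
generally for integer vectors, $\mu\le\la$ means that $|\mu|=|\la|$ and
$\mu_1+\dots+\mu_i\le\la_1+\dots+\la_i$ for all $i$. Partitions are added
componentwise, and $(s^r)$ has $r$ parts equal to $s$.

A positive definite scalar product on $\Lambda$ is given by
\begin{equation}\label{sp}
 \ip{p_\la}{p_\mu}=\delta_{\la\mu}\,z_\la(q,t),\qquad
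 z_\la(q,t)=\prod_{d\ge1}n_d!\,\Bigl(d\,\frac{1-q^d}{1-t^d}\Bigr)^{n_d},
\end{equation}
where $n_d$ is the number of parts of $\la$ equal to $d$. Expanding the
logarithm of the following product, and exponentiating again, gives
\begin{equation}\label{Pi}
 \Pi(x,y):=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}
 =\exp\Bigl(\sum_{d\ge1}\frac{1-t^d}{1-q^d}\,\frac{p_d(x)p_d(y)}{d}\Bigr)
 =\sum_\mu\frac{p_\mu(x)p_\mu(y)}{z_\mu(q,t)}.
\end{equation}

\subsec{2.2}{The scalar product $\ip{\;}{\;}'_r$}
For $y=(y_1,\dots,y_r)$ put $\overline y=(1/y_1,\dots,1/y_r)$ and
\[
 [dy]=\prod_{j=1}^r\frac{dy_j}{2\pi\sqrt{-1}\,y_j},\qquad
 \Delta(y)=\prod_{j\ne l}\frac{(y_l/y_j;q)_\infty}{(ty_l/y_j;q)_\infty}.
\]
For $f,g\in\Lambda_r$ define, by integration over the unit torus,
\begin{equation}
 \ip{f}{g}'_r=\frac1{r!}\oint[dy]\,f(\overline y)\,g(y)\,\Delta(y).
\end{equation}
On the torus $\Delta$ is continuous and positive almost everywhere, and
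$\Delta(\overline y)=\Delta(y)$. So this form is real, symmetric and
positive definite on $\Lambda_r$. Polynomials of different homogeneous
degrees are orthogonal, because $\Delta$ is invariant under a common
scaling of the $y_j$. We also apply the form to elements of $\Lambda$,
by restricting them first.

\subsec{2.3}{The functions $P_\la$}
The Macdonald functions are characterized by the conditions
\[
 {\rm(A)}\quad P_\la=m_\la+\sum_{\mu<\la}u_{\la\mu}m_\mu,
 \qquad\qquad
 {\rm(B)}\quad \ip{P_\la}{P_\mu}=0\quad(\la\ne\mu).
\]
To avoid assuming that such a family exists, we use a total order. For
distinct partitions of the same size, write $\mu\prec\la$ if
$\mu_i>\la_i$ at the last index $i$ where they differ. If $\mu<\la$, then
each tail sum $\mu_i+\mu_{i+1}+\cdots$ is at least that of $\la$, so
$\mu\prec\la$. Put
\[
 V_\la={\rm span}\{m_\mu:\mu\prec\la\},
\]
and \emph{define $P_\la$ as the unique element of $m_\la+V_\la$ that is
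orthogonal to $V_\la$} for $\ip{\;}{\;}$. This is the Gram--Schmidt
basis, and it satisfies (B).

Any family satisfying (A) and (B) equals this one, since its members with
index $\mu\prec\la$ span $V_\la$. Condition (A) will be proved in
Corollary \ref{exist}. The same construction can be made over
$\mathbb Q(q,t)$. It commutes with specialization to $0<q,t<1$, because
the Gram determinants are positive there.

\section{Proof of the Integral Representation}

\subsec{3.1}{The maps $\cG_s$ and $\cN_r$}
Following \cite{AOS}, for $f\in\Lambda_r$ and an integer $s\ge0$ we set
\begin{equation}
 (\cG_sf)(y)=(y_1\cdots y_r)^sf(y),\qquad
 (\cN_rf)(x)=\oint[dy]\,\Pi(x,\overline y)\,\Delta(y)\,f(y).
\end{equation}
Here $x=(x_1,\dots,x_n)$ with $n$ arbitrary, and the contour is any torus
$|y_1|=\dots=|y_r|=R$ with $R>\max|x_i|$. Inserting \eqref{Pi} gives the
finite sum
\begin{equation}\label{Np}
 \cN_rf=r!\sum_\mu\frac{\ip{p_\mu}{f}'_r}{z_\mu(q,t)}\;p_\mu .
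\end{equation}
Thus $\cN_rf$ is an element of $\Lambda$, independent of $R$ and of $n$,
and $\cN_r$ preserves degrees. Its restriction to $n$ variables is
denoted by $\cN_{n,r}f$ in \cite{AOS}. We also let $\cN_r$ act on
$\Lambda$, by restricting first. Then \eqref{sp} and \eqref{Np} give
\begin{equation}\label{adj}
 \ip{g}{\cN_rf}=r!\,\ip{g}{f}'_r=\ip{\cN_rg}{f}\qquad(f,g\in\Lambda).
\end{equation}

\subsec{3.2}{Triangularity of $\cN_r$}
The next lemma is the only computation in the proof.

\begin{lemma}\label{tri}
The function $\cN_rm_\la$ is a linear combination of the $m_\mu$ with
$\mu\le\la$.
\end{lemma}

\pf
We may assume $\ell(\la)\le r$. Fix $n\ge\max(r,|\la|)$. We must show
that the coefficient of $x^\mu$ in $(\cN_rm_\la)(x_1,\dots,x_n)$ vanishes
unless $\mu\le\la$. For fixed $q$ this coefficient is holomorphic in
$|t|<1$. Indeed, the coefficient of $x^\mu$ in $\Pi(x,\overline y)$ is a
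polynomial in $t$ and $\overline y$, and the denominator of $\Delta$ does
not vanish on the torus. The points $q^k$ accumulate at $0$, so it
suffices to treat $t=q^k$ with $k$ a positive integer.

Take $x$ in the domain $0<|x_1|<1$, $0<|x_{i+1}|<t|x_i|$. The $kn$ points
$q^\nu x_i$, where $0\le\nu<k$ and $1\le i\le n$, are then distinct. Let
$A$ be the set of these points. We have
\[
 \Pi(x,\overline y)=\prod_{j=1}^r\prod_{a\in A}\frac1{1-a/y_j},\qquad
 \Delta(y)=\prod_{j\ne l}(y_l/y_j;q)_k .
\]
For an integer $e>-kn$ the following integrand has no pole at $z=0$, so
the residue theorem gives
\[
 \oint_{|z|=1}\frac{dz}{2\pi\sqrt{-1}\,z}\,
 \frac{z^e}{\prod_{a\in A}(1-a/z)}=\sum_{a\in A}w(a)\,a^e,
 \qquad w(a)=\prod_{b\in A\setminus\{a\}}\frac1{1-b/a}.
\]
Every exponent in the Laurent polynomial $\Delta(y)m_\la(y)$ is at least
$-k(r-1)>-kn$. Integrating one monomial at a time, we get
\[
 (\cN_rm_\la)(x)=\sum_{y\in A^r}w(y_1)\cdots w(y_r)\,\Delta(y)\,m_\la(y).
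\]
Suppose that two coordinates $y_j=q^\nu x_i$ and $y_l=q^{\nu'}x_i$ come
from the same $x_i$, say with $\nu'\le\nu$. Then $\Delta(y)$ contains the
factor $(q^{\nu'-\nu};q)_k=0$. So only terms that use $r$ different $x_i$
survive. Since the summand is symmetric in $y$,
\begin{equation}\label{res}
 (\cN_rm_\la)(x)=r!\sum_{\substack{I\subset\{1,\dots,n\}\\|I|=r}}\;
 \sum_{\nu\in\{0,\dots,k-1\}^I}
 c_{I,\nu}(x)\;m_\la\bigl((q^{\nu_i}x_i)_{i\in I}\bigr),
\end{equation}
where, with $\gamma_b=\prod_{0\le b'<k,\;b'\ne b}(1-q^{b'-b})^{-1}$,
\begin{equation}\label{coef}
 c_{I,\nu}(x)=\prod_{i\in I}\Biggl[\gamma_{\nu_i}
 \prod_{l\in I\setminus\{i\}}
 \frac{(q^{\nu_l-\nu_i}x_l/x_i;q)_k}{(q^{-\nu_i}x_l/x_i;q)_k}
 \;\prod_{l\notin I}\frac1{(q^{-\nu_i}x_l/x_i;q)_k}\Biggr].
\end{equation}
The numerators here come from $\Delta$, and everything else from $w$.

Each fraction in \eqref{coef} is a rational function of a single ratio
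$x_l/x_i$, and it is \emph{finite both at $0$ and at $\infty$}. Its poles
have modulus between $t$ and $t^{-1}$. In our domain, $c_{I,\nu}$ is
therefore a convergent power series in the ratios $x_j/x_i$ with $i<j$.
Multiplication by such a ratio strictly lowers the exponent of a monomial
in the order $\le$. The exponents in the last factor of \eqref{res} are
rearrangements of $\la$, so they are $\le\la$. Hence the Laurent
expansion of \eqref{res} contains only monomials $x^\mu$ with
$\mu\le\la$. Laurent expansions are unique, and the lemma follows.
\QED

\subsec{3.3}{An integral formula for $P_\la$}
We can now determine how the two maps act on $P_\la$. The statement is
Proposition 3.1 of \cite{AOS}.

\begin{prop}\label{act}
Let $\ell(\la)\le r$ and $s\ge0$. Then
\begin{align*}
 {\rm(i)}\quad&
 \cN_rP_\la=r!\,\frac{\ip{P_\la}{P_\la}'_r}{\ip{P_\la}{P_\la}}\;P_\la
 \quad\text{in }\Lambda,\text{ and the scalar is positive;}\\
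 {\rm(ii)}\quad&
 \cG_sP_\la=P_{\la+(s^r)}\quad\text{in }\Lambda_r .
\end{align*}
\end{prop}

\pf
(i) By Lemma \ref{tri}, $\cN_r$ preserves $V_\la$ and
$\mathbb RP_\la+V_\la$. For $g\in V_\la$, equation \eqref{adj} gives
\begin{equation}\label{orth}
 \ip{g}{\cN_rP_\la}=r!\,\ip{g}{P_\la}'_r=\ip{\cN_rg}{P_\la}=0 .
\end{equation}
So $\cN_rP_\la$ is a multiple of $P_\la$, and the multiple is found by
taking $f=g=P_\la$ in \eqref{adj}. It is positive because $P_\la$ has
nonzero restriction to $\Lambda_r$.

(ii) Let $W_\la\subset\Lambda_r$ be the restriction of $V_\la$. By
\eqref{orth}, the restriction of $P_\la$ is the unique element of
$m_\la+W_\la$ orthogonal to $W_\la$ for $\ip{\;}{\;}'_r$. The same holds
with $\la+(s^r)$ in place of $\la$. The map $\cG_s$ is an isometry for
this product, and it sends $m_\mu$ to $m_{\mu+(s^r)}$ when
$\ell(\mu)\le r$. It maps $W_\la$ onto $W_{\la+(s^r)}$: adding $(s^r)$
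preserves $\prec$, and any $\rho\prec\la+(s^r)$ of length at most $r$ has
$\rho_r\ge\la_r+s\ge s$. The claim follows by uniqueness.
\QED

Grouping the columns of $\la$ by their heights, we write
\begin{equation}\label{rect}
 \la=(s_N^{r_N})+\dots+(s_1^{r_1}),\qquad
 0<r_1<\dots<r_N,\quad s_a\ge1,
\end{equation}
and we put $\la^{(a)}=(s_a^{r_a})+\dots+(s_1^{r_1})$.

\begin{theorem}[{\cite[Theorem 3.2]{AOS}}]\label{main}
For $\la$ as in \eqref{rect}, the following identity holds in $\Lambda$:
\begin{align}
 P_\la(x;q,t)
 &=C^+_\la\;\cN_{r_N}\cG_{s_N}\cdots\cN_{r_1}\cG_{s_1}\cdot1\notag\\
 &=C^+_\la\oint\prod_{a=1}^N\Bigl([dx^a]\,
 (x^a_1\cdots x^a_{r_a})^{s_a}\,
 \Pi(x^{a+1},\overline{x^a})\,\Delta(x^a)\Bigr),\label{int}
\end{align}
where $x^{N+1}=x$, the map $\cG_{s_a}$ acts in the variables
$x^a=(x^a_1,\dots,x^a_{r_a})$, and
\[
 C^+_\la=\prod_{a=1}^N
 \frac{\ip{P_{\la^{(a)}}}{P_{\la^{(a)}}}}
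 {r_a!\,\ip{P_{\la^{(a)}}}{P_{\la^{(a)}}}'_{r_a}} .
\]
For any finite number of variables $x_i$, the contours are
$|x^a_j|=R_a$ with $R_1>\dots>R_N>\max|x_i|$.
\end{theorem}

\pf
Let $\la^{(0)}$ be the empty partition, so that $P_{\la^{(0)}}=1$. Since
$\ell(\la^{(a-1)})\le r_a$, parts (ii) and (i) of Proposition \ref{act}
give
\begin{equation}\label{step}
 \cN_{r_a}\cG_{s_a}P_{\la^{(a-1)}}=\cN_{r_a}P_{\la^{(a)}}
 =r_a!\,\frac{\ip{P_{\la^{(a)}}}{P_{\la^{(a)}}}'_{r_a}}
 {\ip{P_{\la^{(a)}}}{P_{\la^{(a)}}}}\;P_{\la^{(a)}} .
\end{equation}
Composing these identities for $a=1,\dots,N$ gives the first line of
\eqref{int}. The second line writes out the maps; its integrand is
continuous on the compact contour, so Fubini's theorem applies.
\QED

\begin{cor}[Macdonald's existence theorem]\label{exist}
The functions $P_\la$ satisfy {\rm(A)} and {\rm(B)}, both for $0<q,t<1$
and over $\mathbb Q(q,t)$.
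\end{cor}

\pf
Only (A) needs proof. Adding $(s^r)$ preserves the order $\le$. So Lemma
\ref{tri} and \eqref{step} show, by induction on $a$, that
$P_{\la^{(a)}}$ involves only $m_\mu$ with $\mu\le\la^{(a)}$. The other
coefficients are rational functions that vanish for all $0<q,t<1$, hence
identically.
\QED

\section{Evaluation of the Constant and of the Norms}

The constant $C^+_\la$ is expressed through two norms, and in \cite{AOS}
the value of one of them is quoted as a conjecture of Macdonald. Both
values are now well known; see \cite[Ch.~VI]{Mac} and \cite{Ch}. We show
that they are also contained in \eqref{res}.

\subsec{4.1}{The constant $C^+_\la$}
For $\ell(\la)\le r$ put
\begin{equation}
 \kappa_r(\la)=\prod_{i=1}^r
 \frac{(t;q)_\infty\,(q^{\la_i+1}t^{r-i};q)_\infty}
 {(q;q)_\infty\,(q^{\la_i}t^{r-i+1};q)_\infty}.
\end{equation}

\begin{prop}\label{eig}
For $\ell(\la)\le r$ we have
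$\ip{P_\la}{P_\la}'_r=\kappa_r(\la)\ip{P_\la}{P_\la}$. Consequently
\[
 C^+_\la=\prod_{a=1}^N\frac1{r_a!\,\kappa_{r_a}(\la^{(a)})}.
\]
\end{prop}

\pf
Since $\cN_r$ preserves $V_\la$, the scalar in Proposition \ref{act}(i)
is the coefficient of $x^\la$ in $\cN_rm_\la$. We show that it equals
$r!\,\kappa_r(\la)$. Both are holomorphic in $|t|<1$, so we may again
take $t=q^k$.

In \eqref{res}, the monomial $x^\la$ can arise only from the term $x^\la$
of the last factor, multiplied by the constant term of $c_{I,\nu}$. A
fraction in \eqref{coef} with $l>i$ has constant term $1$. A fraction
with $l<i$ has as constant term its value at $x_l/x_i=\infty$. This value
is $t^{\nu_l}$ if $l\in I$, and $0$ if $l\notin I$. Hence only
$I=\{1,\dots,r\}$ contributes, and the coefficient is
\[
 r!\prod_{i=1}^r\;\sum_{b=0}^{k-1}\gamma_b\,q^{be_i},
 \qquad e_i=\la_i+k(r-i).
\]
Partial fractions and the $q$-binomial theorem give
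\[
 \sum_{b=0}^{k-1}\frac{\gamma_b}{1-q^bz}=\frac1{(z;q)_k}
 =\sum_{e\ge0}\frac{(t;q)_e}{(q;q)_e}\,z^e .
\]
So the $i$-th sum is $(t;q)_{e_i}/(q;q)_{e_i}$. As
$q^{e_i}=q^{\la_i}t^{r-i}$, this is the $i$-th factor of $\kappa_r(\la)$.
\QED

\subsec{4.2}{The two norms}
Let $\la'$ denote the partition conjugate to $\la$.

\begin{cor}
For $\ell(\la)\le r$,
\begin{align}
 \ip{P_\la}{P_\la}&=\prod_{(i,j)\in\la}
 \frac{1-q^{\la_i-j+1}t^{\la'_j-i}}{1-q^{\la_i-j}t^{\la'_j-i+1}},
 \label{n1}\\
 \ip{P_\la}{P_\la}'_r&=\prod_{1\le i<j\le r}
 \frac{(q^{\la_i-\la_j}t^{j-i};q)_\infty\,(q^{\la_i-\la_j+1}t^{j-i};q)_\infty}
 {(q^{\la_i-\la_j}t^{j-i+1};q)_\infty\,(q^{\la_i-\la_j+1}t^{j-i-1};q)_\infty}.
 \label{n2}
\end{align}
\end{cor}

\pf
By Proposition \ref{act}(ii), the norm $\ip{P_\la}{P_\la}'_r$ is
unchanged when $(1^r)$ is added to $\la$. Proposition \ref{eig} then
gives
\[
 \frac{\ip{P_{\la+(1^r)}}{P_{\la+(1^r)}}}{\ip{P_\la}{P_\la}}
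 =\frac{\kappa_r(\la)}{\kappa_r(\la+(1^r))}
 =\prod_{i=1}^r\frac{1-q^{\la_i+1}t^{r-i}}{1-q^{\la_i}t^{r-i+1}} .
\]
This is the contribution of the first column of $\la+(1^r)$ to the
product in \eqref{n1}. Induction on the number of columns proves
\eqref{n1}.

Both sides of \eqref{n2} equal $1$ for $r=1$. For $r\ge2$, both are
unchanged by adding $(1^r)$, so we may assume $\la_r=0$. Then
\[
 \frac{\ip{P_\la}{P_\la}'_r}{\ip{P_\la}{P_\la}'_{r-1}}
 =\frac{\kappa_r(\la)}{\kappa_{r-1}(\la)}
 =\prod_{i=1}^{r-1}
 \frac{(q^{\la_i}t^{r-i};q)_\infty\,(q^{\la_i+1}t^{r-i};q)_\infty}
 {(q^{\la_i}t^{r-i+1};q)_\infty\,(q^{\la_i+1}t^{r-i-1};q)_\infty}.
\]
These are the factors of \eqref{n2} with $j=r$, and induction on $r$
completes the proof.
\QED

\section{Discussion}

The proof of Theorem \ref{main} consists of the identity \eqref{adj},
Lemma \ref{tri} and Proposition \ref{act}. Apart from linear algebra, it
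uses only the residue theorem and basic facts on holomorphic functions.
The results that \cite{AOS} takes as input now appear as consequences:
the existence of the $P_\la$ is Corollary \ref{exist}, and their
orthogonality on the torus is \eqref{orth}. The Cauchy identity for the
$P_\la$ is never needed.

Two choices keep the argument short. First, the continuation from
$t=q^k$ is applied to $\cN_rm_\la$ and not to $P_\la$, so the poles of
$P_\la$ in $t$ play no role. Second, the individual terms of \eqref{res}
are never simplified. It is enough that each fraction in \eqref{coef}
has a numerator of degree no greater than that of its denominator.

The companion formula for $P_{\la'}(x;t,q)$ in \cite[Theorem 3.4]{AOS}
follows from Theorem \ref{main} by Macdonald's duality, which we have not
reproved. It would be interesting to know whether that duality can be
obtained as directly from the transform with kernel
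$\prod_{i,j}(1+x_i/y_j)$.

\begin{thebibliography}{99}

\bibitem{Su} B.~Sutherland,
Exact results for a quantum many-body problem in one dimension II,
Phys. Rev. A {\bf 5} (1972) 1372--1376.

\bibitem{MY} K.~Mimachi and Y.~Yamada,
Singular vectors of the Virasoro algebra in terms of Jack symmetric
polynomials, Comm. Math. Phys. {\bf 174} (1995) 447--455.

\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi,
Excited states of the Calogero--Sutherland model and singular vectors of
the $W_N$ algebra, Nucl. Phys. B {\bf 449} (1995) 347--374.

\bibitem{Ru} S.~N.~M.~Ruijsenaars,
Complete integrability of relativistic Calogero--Moser systems and
elliptic function identities, Comm. Math. Phys. {\bf 110} (1987) 191--213.

\bibitem{Mac} I.~G.~Macdonald,
{\it Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{AOS} H.~Awata, S.~Odake and J.~Shiraishi,
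Integral representations of the Macdonald symmetric functions,
arXiv:q-alg/9506006.

\bibitem{GLO} A.~Gerasimov, D.~Lebedev and S.~Oblezin,
Baxter operator formalism for Macdonald polynomials, arXiv:1204.0926.

\bibitem{Cai} T.~W.~Cai,
Macdonald symmetric functions of rectangular shapes,
J. Combin. Theory Ser. A {\bf 128} (2014) 162--179; arXiv:1308.3821.

\bibitem{Ka} K.~W.~J.~Kadell,
A Dyson constant term orthogonality relation,
J. Combin. Theory Ser. A {\bf 89} (2000) 291--297.

\bibitem{KLW} G.~K\'arolyi, A.~Lascoux and S.~O.~Warnaar,
Constant term identities and Poincar\'e polynomials,
Trans. Amer. Math. Soc. {\bf 367} (2015) 6809--6836.

\bibitem{HJZ} Z.~Huang, W.~Jiang and Y.~Zhou,
A generalization of Kadell's orthogonality ex-conjecture,
arXiv:2603.08041.

\bibitem{KP} R.~N.~Karasev and F.~V.~Petrov,
Partitions of nonzero elements of a finite field into pairs,
Israel J. Math. {\bf 192} (2012) 143--156.

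\bibitem{KN} G.~K\'arolyi and Z.~L.~Nagy,
A simple proof of the Zeilberger--Bressoud $q$-Dyson theorem,
arXiv:1211.6484.

\bibitem{NS} M.~Noumi and A.~Sano,
An infinite family of higher-order difference operators that commute with
Ruijsenaars operators of type $A$, arXiv:2012.03135.

\bibitem{Ra} E.~M.~Rains,
Transformations of elliptic hypergeometric integrals,
Ann. of Math. {\bf 171} (2010) 169--243.

\bibitem{Ch} I.~Cherednik,
Double affine Hecke algebras and Macdonald's conjectures,
Ann. of Math. {\bf 141} (1995) 191--216.

\end{thebibliography}

\end{document}
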